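\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{constr}[theorem]{Construction}
\newenvironment{construction}[1]
  {\pushQED{\qed}\begin{constr}[for Problem~\ref{#1}]}
  {\popQED\end{constr}}

\newcommand{\B}{\mathsf{B}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\UDiag}{\mathsf{UDiag}}
\newcommand{\MI}{\mathsf{MIm}}
\newcommand{\Pseudo}{\mathsf{Pseudo}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
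\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vc}{\bullet}
\newcommand{\wl}{\mathbin{\vartriangleleft}}
\newcommand{\wri}{\mathbin{\vartriangleright}}
\newcommand{\To}{\Rightarrow}
\newcommand{\defeq}{:\equiv}

\title{A Short Construction of the\\ Univalent Completion of a Bicategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ahrens, Frumin, Maggesi, Veltri, and Van der Weide that every locally univalent bicategory admits a weak equivalence to a univalent one.
The proof needs no displayed bicategories, no bicategory of pseudofunctors, and no bicategorical Yoneda lemma.
It maps the bicategory to diagrams of categories over its underlying graph, where neither objects nor 1-cells have coherence laws.
The surplus 1-cells are then removed by equipping each diagram with a predicate.
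The same method completes bicategories that are not locally univalent, which proves a conjecture of those authors.
\end{abstract}

\tableofcontents

\section{Introduction}

In univalent foundations, two objects of a category can be compared by a path or by an isomorphism, and the category is \emph{univalent} if the two notions agree.
Ahrens, Kapulkin, and Shulman \cite{AKS} showed that every category is weakly equivalent to a univalent one, its Rezk completion.
Ahrens, Frumin, Maggesi, Veltri, and Van der Weide \cite{AFMVW} carried this theory over to bicategories.
The first of their main results, whose proof draws on most of their paper, is the \emph{completion theorem} \cite[Problem~5.12]{AFMVW}:
\begin{quote}
From a locally univalent bicategory $\B$ one can construct a univalent bicategory $\mathcal{RC}(\B)$ and a weak equivalence $\B \to \mathcal{RC}(\B)$.
\end{quote}
This article gives a simpler proof of that theorem.

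\paragraph*{Univalent foundations}
The setting is that of \cite{AFMVW}: type theory with univalent universes and propositional truncation, in the notation of \cite{HoTT}.
We use no choice, no excluded middle, and no further higher inductive types.
Categories have hom-sets, and they are univalent only when we say so.

\paragraph*{Motivation: the cost of coherence}
In \cite{AFMVW}, the completion is the full image of the Yoneda embedding $\B \to \Pseudo(\B\op,\Cat)$.
This requires two substantial results.
The first is that $\Pseudo(\B\op,\Cat)$ is univalent.
It is proved by developing univalent displayed bicategories and then assembling pseudofunctors from a base, four displayed layers, and a full subbicategory \cite[Sections 6, 7, and 9.1]{AFMVW}.
The second is the bicategorical Yoneda lemma, which shows that the embedding is a local equivalence.
Both are consequences of taking a \emph{full} image: the target must have exactly the right 1-cells, and the coherence data and laws are there to ensure that it does.

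\paragraph*{Technical contribution: marked images}
We allow the target to have too many 1-cells.
Given a pseudofunctor $F : \B \to \CC$ with $\CC$ univalent, we \emph{mark} those 1-cells into $Fa$ that come from $\B$.
A 1-cell $g : Fa \to Fb$ that preserves marks comes from $\B$, because the identity of $Fa$ is marked and $g$ sends it to $g$.
Being marked is a proposition, so marks need no coherence laws and do not disturb univalence.

It is therefore enough to find a pseudofunctor into a univalent bicategory that is bijective on 2-cells.
For this, diagrams over the underlying \emph{graph} of $\B$ suffice.
Such a diagram is just a family of categories and a family of functors, and univalence takes a few lines.

\paragraph*{Main contributions}
\begin{itemize}
\item Sections~\ref{sec:prelim}--\ref{sec:completion} prove the completion theorem.
Beyond basic type theory, they cite only three textbook facts about 1-categories, stated in Section~\ref{sec:prelim}.
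No result of \cite{AFMVW} is used.
\item Section~\ref{sec:further} is not needed for that proof.
It removes the hypothesis of local univalence, which settles \cite[Conjecture~5.6]{AFMVW}.
It also gives a direct proof that pseudofunctors into a univalent bicategory form a univalent bicategory.
\end{itemize}

\paragraph*{Formalization}
Unlike those of \cite{AFMVW}, the proofs below have not been checked in a proof assistant.

\paragraph*{Related work}
Completing by an image of representables is the idea of \cite{AKS}, and \cite{AFMVW} is the only earlier proof for bicategories that we know of.
Our bicategory of diagrams of univalent categories is essentially the intermediate stage called $\mathsf{Map1}$ in \cite[Section~9.1]{AFMVW}.
The formulas in Construction~\ref{con:Y} are those of the Yoneda embedding, and Proposition~\ref{prop:ff} is the usual Yoneda argument for 2-cells; see, e.g., \cite[Chapter~8]{JY}.
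What we add is the marked image, which lets one stop at that stage.

Describing an object by the admissible maps into it is an old device.
It appears in Spanier's quasi-topologies \cite{Spanier}, in Herrlich's completions of concrete categories \cite{Herrlich}, and in concrete sheaves \cite{BH}.
We use it one dimension higher.
Proving univalence by contracting a type one component at a time is also standard \cite[Section~5.8]{HoTT}; Sterling \cite{Sterling} gives a systematic account.
Rezk completions have also been constructed for monoidal categories \cite{WMA}, enriched categories \cite{vdW}, and elementary topoi \cite{WvdW}.
Those works complete 1-categories with structure.

\section{Univalent Bicategories}
\label{sec:prelim}

We begin by fixing notation; the definitions are those of \cite{AFMVW}.
All composites are in diagrammatic order.
We write $\cdot$ for composition of 1-cells, and $\vc$ for composition in any category, including vertical composition of 2-cells.

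\begin{definition}
A \textbf{bicategory} $\B$ has a type of objects, hom-categories $\B(a,b)$, identity 1-cells $1_a$, and a composition $f \cdot g$ which is a functor of two variables, with whiskerings $f \wl \theta$ and $\theta \wri g$.
It has natural isomorphisms $\lambda_f : 1 \cdot f \To f$, $\rho_f : f \cdot 1 \To f$, and $\alpha_{f,g,h} : f \cdot (g \cdot h) \To (f \cdot g) \cdot h$ such that
\begin{align}
\alpha_{f,1,g} \vc (\rho_f \wri g) &= f \wl \lambda_g, \tag{T}\label{T}\\
\alpha_{f,g,h \cdot j} \vc \alpha_{f \cdot g,h,j} &= (f \wl \alpha_{g,h,j}) \vc \alpha_{f,g \cdot h,j} \vc (\alpha_{f,g,h} \wri j). \tag{P}\label{P}
\end{align}
\end{definition}

By naturality of $\lambda$ and $\rho$, whiskering with an identity 1-cell is a bijection on 2-cells.
We need one further consequence of the axioms, due to Kelly \cite{Kelly}.

\begin{lemma}
In every bicategory,
\begin{equation}
\alpha_{f,g,1} \vc \rho_{f \cdot g} = f \wl \rho_g. \tag{K}\label{K}
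\end{equation}
\end{lemma}
\begin{proof}
Put $w \defeq (f \wl \alpha_{g,1,j}) \vc \alpha_{f,g \cdot 1,j}$. Then
\begin{align*}
w \vc \bigl((\alpha_{f,g,1} \vc \rho_{f \cdot g}) \wri j\bigr)
&= \alpha_{f,g,1 \cdot j} \vc \bigl((f \cdot g) \wl \lambda_j\bigr) && \text{by \eqref{P} and \eqref{T}}\\
&= \bigl(f \wl (g \wl \lambda_j)\bigr) \vc \alpha_{f,g,j} && \text{by naturality}\\
&= w \vc \bigl((f \wl \rho_g) \wri j\bigr) && \text{by \eqref{T} and naturality.}
\end{align*}
Cancel $w$ and take $j$ to be the identity.
\end{proof}

\begin{definition}
A \textbf{pseudofunctor} $F : \B \to \CC$ has a function on objects, functors $\B(a,b) \to \CC(Fa,Fb)$, invertible 2-cells $F_i : 1_{Fa} \To F1_a$, and invertible 2-cells $F_c(g,h) : Fg \cdot Fh \To F(g \cdot h)$ natural in $g$ and $h$, such that
\begin{align}
(F_i \wri Fg) \vc F_c(1,g) \vc F\lambda_g &= \lambda_{Fg}, \tag{F1}\label{F1}\\
(Fg \wl F_i) \vc F_c(g,1) \vc F\rho_g &= \rho_{Fg}, \tag{F2}\label{F2}\\
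(Fg \wl F_c(h,j)) \vc F_c(g,h \cdot j) \vc F\alpha &= \alpha \vc (F_c(g,h) \wri Fj) \vc F_c(g \cdot h,j). \tag{F3}\label{F3}
\end{align}
It has a property \textbf{locally} if all its functors between hom-categories have that property.
\end{definition}

\begin{definition}
An \textbf{adjoint equivalence structure} on $f : a \to b$ is a 1-cell $r : b \to a$ with invertible 2-cells $\eta : 1 \To f \cdot r$ and $\varepsilon : r \cdot f \To 1$ that satisfy the two triangle laws, the first of which is
\begin{equation}
\lambda_f^{-1} \vc (\eta \wri f) \vc \alpha_{f,r,f}^{-1} \vc (f \wl \varepsilon) \vc \rho_f = \id_f. \tag{Z}\label{Z}
\end{equation}
We write $a \simeq b$ for the type of 1-cells with such a structure.
A pseudofunctor $F : \B \to \CC$ is \textbf{essentially surjective} if for each object $c$ there merely are $a$ and an element of $Fa \simeq c$.
It is a \textbf{weak equivalence} if, in addition, it is locally an adjoint equivalence of categories.
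\end{definition}

\begin{definition}
A category is \textbf{univalent} if $\sum_q (p \cong q)$ is contractible for each object $p$.
A bicategory is \textbf{locally univalent} if its hom-categories are univalent, \textbf{globally univalent} if $\sum_b (a \simeq b)$ is contractible for each object $a$, and \textbf{univalent} if it is both.
\end{definition}

By \cite[Theorem~5.8.2]{HoTT}, these conditions say exactly that the canonical maps from paths to isomorphisms, and to adjoint equivalences, are equivalences. That is the form used in \cite{AFMVW}.

To construct a section of a family over a contractible type, it suffices to treat one point of that type.
This is the meaning of ``we may assume'' below.
By function extensionality, the same applies to a product of contractible types.

Here are the three facts about 1-categories that we cite. They are due to \cite{AKS}.
\begin{description}
\item[(C1)] The category of functors into a univalent category is univalent \cite[Theorem~9.2.5]{HoTT}.
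\item[(C2)] For a univalent category $A$, the type of univalent categories $A'$ in the same universe with an adjoint equivalence $A \to A'$ is contractible \cite[Theorem~9.4.16]{HoTT}.
\item[(C3)] A fully faithful and essentially surjective functor between univalent categories is an adjoint equivalence \cite[Lemma~9.4.7]{HoTT}.
\end{description}

The next lemma frees us from tracking units and counits when we prove global univalence.

\begin{lemma}
\label{lem:criterion}
Let $\B$ be locally univalent.
Suppose that for each adjoint equivalence $f : a \to b$ we can construct a path $(a,1_a) = (b,f)$ in $\sum_{x} (a \to x)$.
Then $\B$ is univalent.
\end{lemma}
\begin{proof}
Consider adjoint equivalence structures on $1_a$.
The type of pairs $(r,\eta)$ is equivalent, by means of $\lambda_r$, to the contractible type $\sum_r (1_a \cong r)$.
Given $(r,\eta)$, equation~\eqref{Z} determines $1_a \wl \varepsilon$ and hence $\varepsilon$.
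The other components are proofs of propositions.
So every such structure equals the standard one, $s_0$.

Now let $(b,f,s) : \sum_b (a \simeq b)$.
Transporting $s$ back along the given path yields a structure $s'$ on $1_a$ with $(b,f,s) = (a,1_a,s') = (a,1_a,s_0)$.
\end{proof}

\section{Marked Images}
\label{sec:marked}

In this section, $F : \B \to \CC$ is a pseudofunctor from an arbitrary bicategory to a univalent one.
We define an image of $F$ that discards superfluous 1-cells as well as superfluous objects.

\begin{definition}
A \textbf{marking} $S$ on an object $c$ of $\CC$ assigns a proposition, written $h \in S$, to each object $x$ of $\B$ and each 1-cell $h : Fx \to c$.
Given markings $S$ on $c$ and $S'$ on $c'$, a 1-cell $g : c \to c'$ \textbf{preserves marks} if $h \in S$ implies $h \cdot g \in S'$ for all $x$ and $h$.
The \textbf{standard marking} $S_a$ on $Fa$ is given by
\[
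(h \in S_a) \defeq \Bigl\| \sum_{k : x \to a} (Fk \cong h) \Bigr\|.
\]
\end{definition}

Isomorphic 1-cells of $\CC$ are equal, so every marking is invariant under invertible 2-cells.
In particular, $\rho$ shows that identities preserve marks, and $\alpha$ shows that mark-preserving 1-cells are closed under composition.

\begin{definition}
The \textbf{marked image} $\MI(F)$ is the following bicategory.
\begin{itemize}
\item Objects are pairs $(c,S)$ for which there merely exists $a$ with $(Fa,S_a) = (c,S)$.
\item 1-cells are the 1-cells of $\CC$ that preserve marks.
\item 2-cells, all operations, and all laws are those of $\CC$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:marked}
The bicategory $\MI(F)$ is univalent.
\end{proposition}
\begin{proof}
Preserving marks is a proposition.
So paths and isomorphisms between 1-cells are the same as in $\CC$, which gives local univalence.

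We now apply Lemma~\ref{lem:criterion}.
An adjoint equivalence $g : (c,S) \to (c',S')$ gives an adjoint equivalence $e : c \simeq c'$ in $\CC$ whose two 1-cells preserve marks.
We keep only this information.
As $\CC$ is globally univalent, we may assume that $c'$ is $c$ and that $e$ is the identity adjoint equivalence.
Then $1_c$ preserves marks in both directions.
Since $h \cdot 1 \cong h$, we have $h \in S$ if and only if $h \in S'$.
Thus $S = S'$, and by path induction we may assume that $S'$ is $S$.
Now $((c,S),1)$ and $((c',S'),g)$ differ only in proofs of propositions, so they are equal.
\end{proof}

\begin{problem}
\label{prob:lift}
To construct a pseudofunctor $\hat F : \B \to \MI(F)$ which is essentially surjective and locally essentially surjective, and which is locally fully faithful if $F$ is.
\end{problem}

\begin{construction}{prob:lift}
\label{con:lift}
Put $\hat F a \defeq (Fa,S_a)$.
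Each $Ff$ preserves the standard marks, because $Fk \cdot Ff \cong F(k \cdot f)$.
So we can take all remaining data and laws of $\hat F$ from $F$.
In particular, the two have the same action on 2-cells.
Every object of $\MI(F)$ is merely equal to some $\hat F a$, so $\hat F$ is essentially surjective.

Let $g : \hat F a \to \hat F b$.
The 2-cell $F_i$ shows that $1_{Fa} \in S_a$.
Hence $1_{Fa} \cdot g \in S_b$, and so $g \in S_b$.
By definition, this says that there merely exists $k : a \to b$ with $Fk \cong g$.
\end{construction}

\section{Diagrams of Categories}
\label{sec:diagrams}

Next we provide the univalent bicategory in which the marked image will be taken.
A \textbf{graph} $\Gr$ is a type of vertices with a type of edges $k : x \to y$ for any two vertices.

\begin{definition}
\label{def:diag}
Let $\Gr$ be a graph.
\begin{itemize}
\item A \textbf{diagram} $P$ has a category $P_x$ for each vertex and a functor $P_k : P_y \to P_x$ for each edge $k : x \to y$.
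\item A \textbf{1-cell} $\varphi : P \to Q$ has a functor $\varphi_x : P_x \to Q_x$ for each vertex and, for each edge $k : x \to y$, isomorphisms $\varphi_k(p) : Q_k(\varphi_y p) \to \varphi_x(P_k p)$ natural in $p : P_y$.
\item A \textbf{2-cell} $\Gamma : \varphi \To \psi$ is a family of natural transformations $\Gamma_x : \varphi_x \To \psi_x$ such that
\begin{equation}
\varphi_k(p) \vc \Gamma_x(P_k p) = Q_k(\Gamma_y(p)) \vc \psi_k(p). \tag{M}\label{M}
\end{equation}
\end{itemize}
\end{definition}

\begin{problem}
\label{prob:diag}
To construct a bicategory $\Diag(\Gr)$ with the cells of Definition~\ref{def:diag}.
\end{problem}

\begin{construction}{prob:diag}
Condition~\eqref{M} is stable under componentwise identities, composites, and inverses.
This gives the hom-categories, and shows that a 2-cell with invertible components is invertible.
The identity 1-cell consists of identity functors and identity morphisms.
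For $\varphi : P \to Q$ and $\psi : Q \to R$, put
\[
(\varphi \cdot \psi)_x \defeq \psi_x(\varphi_x(-)), \qquad
(\varphi \cdot \psi)_k(p) \defeq \psi_k(\varphi_y p) \vc \psi_x(\varphi_k(p)).
\]
From here on we omit vertex subscripts.
For $\Gamma : \varphi \To \varphi'$ and $\Delta : \psi \To \psi'$, the whiskerings $\varphi \wl \Delta$ and $\Gamma \wri \psi$ have components $\Delta(\varphi p)$ and $\psi(\Gamma(p))$.
They satisfy \eqref{M}, by naturality of $\Delta$ and $\psi_k$ and by \eqref{M} for $\Delta$ and $\Gamma$:
\begin{align*}
(\varphi \cdot \psi)_k(p) \vc \Delta(\varphi P_k p)
 &= \psi_k(\varphi p) \vc \Delta(Q_k \varphi p) \vc \psi'(\varphi_k(p))
  = R_k(\Delta(\varphi p)) \vc (\varphi \cdot \psi')_k(p),\\
(\varphi \cdot \psi)_k(p) \vc \psi(\Gamma(P_k p))
 &= \psi_k(\varphi p) \vc \psi(Q_k \Gamma(p)) \vc \psi(\varphi'_k(p))
  = R_k(\psi \Gamma(p)) \vc (\varphi' \cdot \psi)_k(p).
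\end{align*}
The unitors and associators have identity components.
They satisfy \eqref{M} because $(1 \cdot \varphi)_k(p)$ and $(\varphi \cdot 1)_k(p)$ equal $\varphi_k(p)$, and both bracketings of $\varphi \cdot \psi \cdot \chi$ give
$\chi_k(\psi\varphi p) \vc \chi(\psi_k(\varphi p)) \vc \chi\psi(\varphi_k(p))$.
The bicategory laws are equations between 2-cells, so they are checked one vertex at a time.
There they are the usual laws for functors and natural transformations.
\end{construction}

We write $\UDiag(\Gr)$ for the full subbicategory of those diagrams in which every $P_x$ is univalent.

\begin{proposition}
\label{prop:diag}
The bicategory $\UDiag(\Gr)$ is univalent.
\end{proposition}
\begin{proof}
For local univalence, let $\Gamma : \varphi \To \psi$ be invertible.
By (C1), the pairs $(\psi_x,\Gamma_x)$ range over contractible types, so we may assume that they are $(\varphi_x,\id)$.
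Then \eqref{M} reads $\varphi_k(p) = \psi_k(p)$.
Hence $(\varphi,\id) = (\psi,\Gamma)$.

For global univalence we apply Lemma~\ref{lem:criterion}.
Let $\varphi : P \to Q$ be an adjoint equivalence.
Taking components makes each $\varphi_x$ an adjoint equivalence of categories, and we keep only this information.
By (C2), we may assume that each $(Q_x,\varphi_x)$ is $P_x$ with its identity functor.
What remains of $(Q,\varphi)$ is, for each edge $k$, a functor $Q_k$ and a natural isomorphism $Q_k \cong P_k$.
By (C1), these data range over a contractible type, which also contains the corresponding data of $(P,1_P)$.
Hence $(P,1_P) = (Q,\varphi)$.
\end{proof}

\section{The Univalent Completion}
\label{sec:completion}

Let $\B$ be any bicategory, and let $|\B|$ be the graph of its objects and 1-cells.
It remains to map $\B$ to diagrams over $|\B|$, bijectively on 2-cells.

\begin{problem}
\label{prob:Y}
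To construct a pseudofunctor $Y : \B \to \Diag(|\B|)$ with $(Ya)_x \equiv \B(x,a)$.
\end{problem}

\begin{construction}{prob:Y}
\label{con:Y}
Put
\[
(Ya)_k \defeq k \cdot (-), \qquad (Yg)_x \defeq (-) \cdot g, \qquad (Yg)_k(f) \defeq \alpha_{k,f,g}.
\]
The 2-cells $Y\theta$ (for $\theta : g \To h$), $Y_i$, and $Y_c(g,h)$ have as components at $f$ the 2-cells
\[
f \wl \theta, \qquad \rho_f^{-1}, \qquad \alpha_{f,g,h}^{-1},
\]
which are natural in $f$.
For these three families, \eqref{M} reads
\begin{align*}
\alpha_{k,f,g} \vc ((k \cdot f) \wl \theta) &= (k \wl (f \wl \theta)) \vc \alpha_{k,f,h},\\
\rho_{k \cdot f}^{-1} &= (k \wl \rho_f^{-1}) \vc \alpha_{k,f,1},\\
\alpha_{k,f \cdot g,h} \vc (\alpha_{k,f,g} \wri h) \vc \alpha_{k \cdot f,g,h}^{-1} &= (k \wl \alpha_{f,g,h}^{-1}) \vc \alpha_{k,f,g \cdot h}.
\end{align*}
These are naturality of $\alpha$, \eqref{K}, and \eqref{P}.

The assignment $\theta \mapsto Y\theta$ is functorial because whiskering is, and $Y_c$ is natural because $\alpha$ is.
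The components of \eqref{F1}--\eqref{F3} at $f$ are
\begin{align*}
(\rho_f^{-1} \wri g) \vc \alpha_{f,1,g}^{-1} \vc (f \wl \lambda_g) &= \id,\\
\rho_{f \cdot g}^{-1} \vc \alpha_{f,g,1}^{-1} \vc (f \wl \rho_g) &= \id,\\
\alpha_{f \cdot g,h,j}^{-1} \vc \alpha_{f,g,h \cdot j}^{-1} \vc (f \wl \alpha_{g,h,j}) &= (\alpha_{f,g,h}^{-1} \wri j) \vc \alpha_{f,g \cdot h,j}^{-1}.
\end{align*}
These are \eqref{T}, \eqref{K}, and \eqref{P}.
\end{construction}

\begin{proposition}
\label{prop:ff}
The pseudofunctor $Y$ is locally fully faithful.
\end{proposition}
\begin{proof}
Let $g,h : a \to b$ and $\Gamma : Yg \To Yh$.
For $k : x \to a$, equation \eqref{M} at $p \defeq 1_a$ and naturality of $\Gamma_x$ at $\rho_k$ give
\begin{align*}
\Gamma_x(k \cdot 1) &= \alpha_{k,1,g}^{-1} \vc (k \wl \Gamma_a(1_a)) \vc \alpha_{k,1,h},\\
\Gamma_x(k) &= (\rho_k^{-1} \wri g) \vc \Gamma_x(k \cdot 1) \vc (\rho_k \wri h).
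\end{align*}
So a 2-cell $Yg \To Yh$ is determined by its component at $1_a$.
Therefore $Y\theta = \Gamma$ if and only if $1_a \wl \theta = \Gamma_a(1_a)$, and exactly one $\theta$ satisfies this equation.
\end{proof}

We can now prove the completion theorem.

\begin{problem}[Completion theorem]
\label{prob:main}
Given a locally univalent bicategory $\B$, to construct a weak equivalence from $\B$ to a univalent bicategory $\mathcal{RC}(\B)$.
\end{problem}

\begin{construction}{prob:main}
Since the categories $\B(x,a)$ are univalent, $Y$ is a pseudofunctor into $\UDiag(|\B|)$, which is univalent by Proposition~\ref{prop:diag}.
Let $\mathcal{RC}(\B)$ be its marked image, which is univalent by Proposition~\ref{prop:marked}.
By Construction~\ref{con:lift} and Proposition~\ref{prop:ff}, the pseudofunctor $\hat Y : \B \to \mathcal{RC}(\B)$ is essentially surjective, and its functors between hom-categories are fully faithful and essentially surjective.
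By (C3), those functors are adjoint equivalences.
\end{construction}

\begin{remark}
If all types of cells of $\B$ lie in a universe $\mathsf{U}$, then categories and propositions in $\mathsf{U}$ suffice throughout.
The types of 1-cells and 2-cells of $\mathcal{RC}(\B)$ then lie in $\mathsf{U}$, and its type of objects lies in the next universe.
The construction in \cite{AFMVW} also raises the universe level.
\end{remark}

\begin{remark}
The full image of $Y$ would not work.
Regard abelian groups with $\otimes$ as a bicategory with one object $a$, and let $\varphi : Ya \to Ya$ be the identity functor with $\varphi_k(p) \defeq -\id$.
If $\varphi$ were isomorphic to some $Yg$, then \eqref{M} and naturality would force $\varphi_{\mathbb{Z}}(\mathbb{Z}) = \id$.
Such 1-cells are excluded by coherence laws in \cite{AFMVW}, and by marks here.
\end{remark}

\section{Two Further Applications}
\label{sec:further}

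The proof of the completion theorem is finished. This section applies its tools to two other statements from \cite{AFMVW}.

\subsection{Arbitrary Bicategories}

Section~\ref{sec:marked} made no assumption on $\B$, and neither did Proposition~\ref{prop:ff}.
To complete an arbitrary bicategory, we only have to make the categories in our diagrams univalent.
Passing to set-valued functors does this.
Below, $(-)\op$ reverses edges or 1-cells, and leaves 2-cells alone.

\begin{problem}
\label{prob:dual}
To construct a locally fully faithful pseudofunctor $\Diag(\Gr)\op \to \UDiag(\Gr\op)$, where the categories in the target may lie in the next universe.
\end{problem}

\begin{construction}{prob:dual}
\label{con:dual}
For a category $A$, let $A^*$ be the category of functors $H : A \to \Set$.
It is univalent by (C1), as $\Set$ is univalent \cite[Example~9.1.7]{HoTT}.
A functor $K$ induces the precomposition functor $K^*$, and $\tau : K \To L$ induces $\tau^* : K^* \To L^*$ with components $H(\tau(p))$.

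The map $\tau \mapsto \tau^*$ is a bijection.
Indeed, a transformation $K^* \To L^*$ is a family of functions $H(Kp) \to H(Lp)$ natural in $H$ and $p$.
By the 1-categorical Yoneda lemma \cite[Theorem~9.5.4]{HoTT}, naturality in $H$ means that the family is $H(\tau(p))$ for unique morphisms $\tau(p) : Kp \to Lp$.
By the same uniqueness, the family is natural in $p$ exactly when $\tau$ is.

Send a diagram $P$ to the diagram $P^*$ with categories $P_x^*$ and functors $P_k^*$.
Send $\varphi : P \to Q$ to the 1-cell $\varphi^* : Q^* \to P^*$ with functors $\varphi_x^*$, whose isomorphism at $k$ has components $H(\varphi_k(p)^{-1})$.
For natural transformations $\Gamma_x : \varphi_x \To \psi_x$, condition \eqref{M} for the family $\Gamma_x^*$ says that
\[
H\bigl(\varphi_k(p)^{-1} \vc Q_k(\Gamma_y(p))\bigr) = H\bigl(\Gamma_x(P_k p) \vc \psi_k(p)^{-1}\bigr) \quad\text{for all } H.
\]
This is equivalent to \eqref{M} for the family $\Gamma_x$.
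So we obtain fully faithful functors between the hom-categories.

Both $\psi^* \cdot \varphi^*$ and $(\varphi \cdot \psi)^*$ act by precomposition with $\psi_x(\varphi_x(-))$, and both have components $H\bigl(\psi_x(\varphi_k(p))^{-1} \vc \psi_k(\varphi_y p)^{-1}\bigr)$ at $k$.
So identity functions form an invertible 2-cell between them, and likewise between $1_{P^*}$ and $(1_P)^*$.
The former is natural, because whiskering before or after applying $(-)^*$ gives the same components, $H(\Delta(\varphi p))$ or $H(\psi\Gamma(p))$.
Finally, \eqref{F1}--\eqref{F3} equate composites of identity functions.
\end{construction}

\begin{problem}
\label{prob:general}
Given any bicategory $\B$, to construct a pseudofunctor from $\B$ to a univalent bicategory which is essentially surjective, locally essentially surjective, and locally fully faithful.
\end{problem}

\begin{construction}{prob:general}
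Put $\Gr \defeq |\B\op|$.
Construction~\ref{con:Y} for $\B\op$ gives a pseudofunctor $\B\op \to \Diag(\Gr)$, that is, a pseudofunctor $\B \to \Diag(\Gr)\op$.
It is locally fully faithful by Proposition~\ref{prop:ff}, and so is its composite $F : \B \to \UDiag(\Gr\op)$ with Construction~\ref{con:dual}.
By Propositions~\ref{prop:diag} and~\ref{prop:marked} and Construction~\ref{con:lift}, $\hat F : \B \to \MI(F)$ is as required.
\end{construction}

This proves \cite[Conjecture~5.6]{AFMVW}, which asks for such a pseudofunctor with a locally univalent target.
The type of objects now lies two universes above $\B$.

\subsection{Pseudofunctors}

Although we no longer need the univalence of $\Pseudo(\B,\CC)$, it is of independent interest, and Lemma~\ref{lem:criterion} proves it directly.
A 1-cell $\sigma : F \to G$ of this bicategory consists of 1-cells $\sigma_x : Fx \to Gx$ and invertible 2-cells $\sigma_f : \sigma_x \cdot Gf \To Ff \cdot \sigma_y$ for $f : x \to y$.
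For $\theta : f \To f'$ and $g : y \to z$, they satisfy
\begin{equation}
\label{eq:pstrans}
\begin{aligned}
(\sigma_x \wl G\theta) \vc \sigma_{f'} &= \sigma_f \vc (F\theta \wri \sigma_y),\\
(\sigma_x \wl G_i) \vc \sigma_{1_x} &= \rho \vc \lambda^{-1} \vc (F_i \wri \sigma_x),\\
(\sigma_x \wl G_c) \vc \sigma_{f \cdot g} &= \alpha \vc (\sigma_f \wri Gg) \vc \alpha^{-1} \vc (Ff \wl \sigma_g) \vc \alpha \vc (F_c \wri \sigma_z).
\end{aligned}
\end{equation}
A 2-cell $\Gamma : \sigma \To \tau$ is a family $\Gamma_x : \sigma_x \To \tau_x$ with $\sigma_f \vc (Ff \wl \Gamma_y) = (\Gamma_x \wri Gf) \vc \tau_f$.
At each object $x$, the operations of $\Pseudo(\B,\CC)$ are those of $\CC$.

\begin{theorem}
For every bicategory $\B$ and every univalent bicategory $\CC$, the bicategory $\Pseudo(\B,\CC)$ is univalent.
\end{theorem}
\begin{proof}
Let $\Gamma : \sigma \To \tau$ be invertible.
By local univalence of $\CC$, we may assume that each $(\tau_x,\Gamma_x)$ is $(\sigma_x,\id)$.
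The law for $\Gamma$ then gives $\sigma_f = \tau_f$, so $(\sigma,\id) = (\tau,\Gamma)$.
This is local univalence.

Now let $\sigma : F \to G$ be an adjoint equivalence, and let $\iota$ be the identity 1-cell of $F$.
Each $\sigma_x$ is an adjoint equivalence in $\CC$, so we may assume that $(Gx,\sigma_x)$ is $(Fx,1)$.
Each pair $(Gf,\sigma_f)$ then ranges over $\sum_h (1 \cdot h \cong Ff \cdot 1)$, which is contractible by means of $\lambda$ and local univalence.
So we may assume that it is $(Ff,\iota_f)$.

The right-hand sides of \eqref{eq:pstrans} are now the same for $\sigma$ as for $\iota$, and hence so are the left-hand sides.
The components of $\iota$ at 1-cells are invertible and $1 \wl (-)$ is injective, so $G\theta = F\theta$, $G_i = F_i$, and $G_c = F_c$.
All other components are proofs of propositions.
Thus $(F,\iota) = (G,\sigma)$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

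\section{Conclusions and Open Questions}

To complete a bicategory, it is enough to map it into some univalent bicategory bijectively on 2-cells; predicates then correct the objects and the 1-cells.
Diagrams over a graph provide such a target.
This gives the completion theorem from 1-categorical facts alone, and it also gives a completion for bicategories that are not locally univalent.

We have not treated the universal property of the completion, nor the conjecture of \cite{AFMVW} that weak equivalences between univalent bicategories are biequivalences.
It would also be useful to mechanize the argument, and to find out whether marked images shorten other completions, such as those of double categories.

\begin{thebibliography}{99}

\bibitem{AFMVW}
B.~Ahrens, D.~Frumin, M.~Maggesi, N.~Veltri, and N.~van der Weide.
Bicategories in univalent foundations.
\emph{Mathematical Structures in Computer Science} 31(10):1232--1269, 2021.
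Numbering follows the extended version of arXiv:1903.01152.

\bibitem{AKS}
B.~Ahrens, K.~Kapulkin, and M.~Shulman.
Univalent categories and the Rezk completion.
\emph{Mathematical Structures in Computer Science} 25(5):1010--1039, 2015.

\bibitem{BH}
J.~C. Baez and A.~E. Hoffnung.
Convenient categories of smooth spaces.
\emph{Transactions of the American Mathematical Society} 363:5789--5825, 2011.

\bibitem{Herrlich}
H.~Herrlich.
Initial completions.
\emph{Mathematische Zeitschrift} 150:101--110, 1976.

\bibitem{JY}
N.~Johnson and D.~Yau.
\emph{2-Dimensional Categories}.
Oxford University Press, 2021. arXiv:2002.06055.

\bibitem{Kelly}
G.~M. Kelly.
On MacLane's conditions for coherence of natural associativities, commutativities, etc.
\emph{Journal of Algebra} 1:397--402, 1964.

\bibitem{Spanier}
E.~Spanier.
Quasi-topologies.
\emph{Duke Mathematical Journal} 30:1--14, 1963.

\bibitem{Sterling}
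J.~Sterling.
Reflexive graph lenses in univalent foundations.
arXiv:2404.07854, 2024.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{vdW}
N.~van der Weide.
Univalent enriched categories and the enriched Rezk completion.
\emph{Logical Methods in Computer Science} 22(2):25:1--25:29, 2026.

\bibitem{WMA}
K.~Wullaert, R.~Matthes, and B.~Ahrens.
Univalent monoidal categories.
arXiv:2212.03146, 2022.

\bibitem{WvdW}
K.~Wullaert and N.~van der Weide.
The Rezk completion for elementary topoi.
arXiv:2601.04814, 2026.

\end{thebibliography}

\end{document}
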